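\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kbar}{\overline{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Integral points and nef divisors]{A short proof of the degeneracy of integral points in the complement of nef effective divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heier and Levin on integral points in the complement of nef effective divisors. For quasi-hyperbolicity, the required ample divisor is read off from a minimum of one explicit function, familiar from matrix scaling. For hyperbolicity, we count independent boundary divisors on a subvariety and apply a theorem of Vojta. The arguments give the bounds that Heier and Levin conjectured: in dimension $n$, for a cone with $r$ nef generators, $r(n+1)+1$ and $2nr+1$ divisors suffice, respectively.
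\end{abstract}

\maketitle

\section{Introduction}

By Siegel's theorem, removing three points from a projective curve over a number field leaves only finitely many integral points. Corvaja and Zannier \cite{CZ02} deduced this from Schmidt's subspace theorem, and their method has since been applied to the complement of a divisor $D=D_1+\cdots+D_q$ in a projective variety $X$ of any dimension $n$ over a number field $k$.

Two conclusions are of interest. One calls $X\setminus D$ {\it arithmetically quasi-hyperbolic} if a single proper closed subset $Z\subset X$ contains all but finitely many elements of each set of $(D,S)$-integral points in $X(k')$. Here $k'\supset k$ is any number field, and $S$ is any finite set of its places that includes the archimedean ones. If $Z=\emptyset$ has this property, then $X\setminus D$ is {\it arithmetically hyperbolic}. The divisors $D_i$ are in {\it general position} if the supports of any $m\leq n$ of them meet in codimension at least $m$, and no point lies on $n+1$ of them. For integral points, heights $h_D$, local heights $\lambda_{D,v}$ and proximity functions $m_{D,S}=\sum_{v\in S}\lambda_{D,v}$, see \cite{Voj87}.

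For ample divisors in general position, Levin \cite{Lev09} and Autissier \cite{Aut11} obtained such conclusions when $q$ is large in terms of $n$. With no positivity assumption, Vojta proved non-density when the components of the boundary satisfy enough numerical relations.

\begin{theorem}[{Vojta \cite[Theorem 0.2, Corollary 0.3]{Voj96}}]\label{Vojta}
Let $G$ be an effective divisor on a non-singular projective variety $Y$, both defined over a number field $k$. Suppose that the numerically trivial divisors on $Y_{\kbar}$ with support in $G$ form a group of rank greater than $\dim Y$. Then no set of $(G,S)$-integral points is Zariski dense in $Y$.
\end{theorem}

This is often phrased with the Picard number. In the form above it is Vojta's theorem on semiabelian varieties, applied to the quasi-Albanese variety of $Y\setminus G$, whose dimension is at least the stated rank. Noguchi and Winkelmann \cite{NW02}, \cite[Theorem 9.7.6]{NW14} used Vojta's work on subvarieties of $X$ to obtain finiteness statements for ample divisors.

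Heier and Levin treated divisors that are only nef.

\begin{theorem}[{Heier--Levin \cite[Theorem 1.8]{HL20}}]\label{HL}
Let $X$ be an $n$-dimensional projective variety over a number field $k$, carrying nef Cartier divisors $E_1,\ldots,E_r$ whose sum is ample. Let $D=D_1+\cdots+D_q$, where the $D_i$ are non-zero effective Cartier divisors in general position, and suppose given numerical equivalences
\[
D_i\equiv\sum_{j=1}^r a_{i,j}E_j
\]
with real $a_{i,j}\geq0$. Suppose that for each $T\subsetneq\{1,\ldots,r\}$, no more than $(\#T)\lfloor q/r\rfloor$ of the rows $P_i=(a_{i,1},\ldots,a_{i,r})$ have their support in $T$. Then $X\setminus D$ is
\begin{enumerate}
\item arithmetically quasi-hyperbolic if $q\geq r(n+1)+\max\bigl\{1,\frac{(r-1)(r-2)}{2}\bigr\}$;
\item arithmetically hyperbolic if $q\geq 2nr+r^2$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{HL}. The terms quadratic in $r$ do not arise in it, and we obtain the following stronger statement, which is \cite[Conjecture 1.9]{HL20}.

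\begin{theorem}\label{main}
In the setting of Theorem \ref{HL}, the variety $X\setminus D$ is
\begin{enumerate}
\item arithmetically quasi-hyperbolic if $q\geq r(n+1)+1$;\label{maina}
\item arithmetically hyperbolic if $q\geq 2nr+1$.\label{mainb}
\end{enumerate}
\end{theorem}

This also contains \cite[Theorem 1.10]{HL20}, and the bound in \eqref{mainb} is sharp by \cite[Example 4.5]{HL20}. We use two consequences of the hypothesis on supports. Taking the empty set shows that no $P_i$ is zero. Passing to complements shows that
\begin{equation}\label{Hall}
\#\{i : a_{i,j}>0\text{ for some }j\in T\}\ \geq\ \frac qr\,\#T
\qquad\text{for all }T\subset\{1,\ldots,r\}.
\end{equation}
It suffices to prove the theorem after a finite extension of $k$, so we take all the given divisors to be defined over $k$.

The Diophantine input for part \eqref{maina} is a special case of the one used in \cite{HL20}. It is a form of the inequality of Evertse and Ferretti \cite{EF08}.

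\begin{theorem}[{Heier--Levin \cite{HL21}}]\label{approx}
Let $X$ be a projective variety of dimension $n\geq1$, let $D_1,\ldots,D_q$, $q>n$, be effective Cartier divisors in general position, and let $A$ be an ample Cartier divisor, all defined over a number field $k$. Let $c_1,\ldots,c_q$ be positive integers with each $A-c_iD_i$ ample, and let $\tau>n+1$. There is a proper closed subset $Z\subset X$ such that, for every number field $k'\supset k$ and every finite set $S$ of places of $k'$,
\[
\sum_{i=1}^q c_i\,m_{D_i,S}(P)\leq\tau h_A(P)+O(1),\qquad P\in X(k')\setminus Z.
\]
\end{theorem}

It matters that $Z$ does not depend on $k'$ and $S$. For readers who wish to verify this, the appendix derives Theorem \ref{approx} directly from the subspace theorem.

The main work in \cite{HL20} is the choice of $A$ and the $c_i$. There the $P_i$ are perturbed to generic vectors, each is assigned to one coordinate, and the assignment is balanced by a lexicographical minimax. Uniform bounds on the solution are then needed to undo the perturbation. We instead let each $P_i$ contribute to all coordinates, in proportions that sum to $1$. The balancing then says only that the partial derivatives of a function are non-negative at a minimum on an orthant. The function is the standard potential for Sinkhorn's matrix scaling problem \cite{Sin64}, used for instance by Djokovi\'c \cite{Djo70}; see the survey \cite{Ide16}. Lemma \ref{scaling} below is a weak form of the known criterion for approximate scaling \cite{RS89}, and we prove it from scratch.

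For part \eqref{mainb}, Heier and Levin group the $D_i$ into ample divisors and quote \cite[Theorem 9.7.6]{NW14}. We need neither step. We follow the strategy of Noguchi and Winkelmann \cite{NW02}, which is to apply Vojta's theorem to the closure of a set of integral points, but we count the nef divisors themselves by means of \eqref{Hall}.

\section{Proof of Theorem \ref{main}\eqref{maina}}

The following proposition supplies the data for Theorem \ref{approx}.

\begin{proposition}\label{key}
In the setting of Theorem \ref{HL}, let $\tau$ be a rational number with $0<\tau<q/r$. There are an ample Cartier divisor $A$ and positive integers $c_1,\ldots,c_q$ such that the divisors $A-c_iD_i$ and the $\QQ$-divisor $\sum_i c_iD_i-\tau A$ are all ample.
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}\eqref{maina}]
Fix a rational $\tau$ with $n+1<\tau<q/r$. Take $A$ and the $c_i$ from Proposition \ref{key}, and then $Z$ from Theorem \ref{approx}. On a set $R\subset X(k')$ of $(D,S)$-integral points we have $m_{D_i,S}=h_{D_i}+O(1)$ for every $i$. Hence $\sum_i c_ih_{D_i}-\tau h_A$ is bounded above on $R\setminus Z$. This function is a height for an ample $\QQ$-divisor, so $R\setminus Z$ is finite by Northcott's theorem.
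\end{proof}

The proposition comes from a statement about matrices.

\begin{lemma}\label{scaling}
Let $(a_{i,j})$ be a non-negative real $q\times r$ matrix that has no zero row and satisfies \eqref{Hall}. If $0<\tau<q/r$, there are positive integers $b_1,\ldots,b_r$ and $c_1,\ldots,c_q$ with
\begin{equation}\label{ineqs}
c_ia_{i,j}<b_j\quad\text{for all }i,j,
\qquad
\sum_{i=1}^q c_ia_{i,j}>\tau b_j\quad\text{for all }j.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma$ with $\tau<\sigma<q/r$. For $y\in[0,\infty)^r$ put
\[
L_i(y)=\sum_{j=1}^r a_{i,j}e^{y_j},\qquad
F(y)=\sum_{i=1}^q\log L_i(y)-\sigma\sum_{j=1}^r y_j.
\]
Let $\mu_i=\max\{y_j : a_{i,j}>0\}$. For each $x\geq0$, condition \eqref{Hall} gives
\[
\#\{i:\mu_i>x\}\geq\frac qr\,\#\{j:y_j>x\},
\]
and integration over $x$ gives $\sum_i\mu_i\geq\frac qr\sum_jy_j$. If $\alpha$ is the least non-zero entry of the matrix, then $L_i(y)\geq\alpha e^{\mu_i}$, and so
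\[
F(y)\geq q\log\alpha+\Bigl(\frac qr-\sigma\Bigr)\sum_{j=1}^r y_j.
\]
Thus $F$ attains its minimum on $[0,\infty)^r$ at some point $y$. Since each coordinate may be increased, $\partial F/\partial y_j\geq0$ at this point for all $j$.

Set $b_j=e^{-y_j}$ and $c_i=1/L_i(y)$. The inequalities $a_{i,j}e^{y_j}\leq L_i(y)$ and $\partial F/\partial y_j\geq0$ read
\[
c_ia_{i,j}\leq b_j,\qquad \sum_{i=1}^q c_ia_{i,j}\geq\sigma b_j.
\]
As $\sigma>\tau$, increasing the $b_j$ slightly gives a positive real solution of \eqref{ineqs}. Those inequalities are strict and homogeneous, so we may pass to a nearby rational solution and clear denominators.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take the $b_j$ and $c_i$ from Lemma \ref{scaling}, and put $A=\sum_jb_jE_j$. By \eqref{ineqs}, each of $A$, $A-c_iD_i$ and $\sum_ic_iD_i-\tau A$ is numerically a combination of $E_1,\ldots,E_r$ with all coefficients positive. Such a combination is ample, being a positive multiple of $\sum_jE_j$ plus a nef class.
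\end{proof}

\section{Proof of Theorem \ref{main}\eqref{mainb}}

We show that many of the $D_i$ remain independent on any subvariety. In set-theoretic statements we work over $\kbar$ and write $D_i$ for its support.

\begin{lemma}\label{flag}
In the setting of Theorem \ref{HL}, suppose that $q>2nr$. Let $Y\subset X$ be an irreducible closed subvariety of dimension $d\geq1$. Let $t$ be the number of indices $j$ with $E_j|_Y\not\equiv0$, and put $s=d+t+1$. Then there are indices $i_1,\ldots,i_s$ and non-empty irreducible closed sets $W_l\subset Y\cap D_{i_l}$, $l=1,\ldots,s$, such that
\[
W_l\not\subset D_{i_m}\qquad\text{whenever } l<m.
\]
\end{lemma}

\begin{proof}
Let $W\subset X$ be an irreducible closed subvariety of positive dimension. The set $T=\{j:E_j|_W\not\equiv0\}$ is non-empty, because $\sum_jE_j$ is ample. If $a_{i,j}>0$ for some $j\in T$, then nefness gives $D_i\cdot C\geq a_{i,j}E_j\cdot C>0$ for some curve $C\subset W$, so $D_i$ meets $W$. By \eqref{Hall}, more than $2n\,\#T$ of the $D_i$ meet $W$. In particular, more than $2n$ of them meet $W$, and more than $2nt$ of them meet $Y$, where $t\geq1$.

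Put $W_0=Y$. For $m=1,\ldots,d$ in turn, choose $D_{i_m}$ that meets $W_{m-1}$ without containing it, and let $W_m$ be an irreducible component of $W_{m-1}\cap D_{i_m}$, so that $\dim W_m=d-m$. The choice is possible because $W_{m-1}$ has positive dimension and at most $n$ of the $D_i$ contain it. This gives a chain $W_1\supset\cdots\supset W_d$ ending in a point.

For $m=d+1,\ldots,s$ in turn, choose $D_{i_m}$ that meets $Y$ and avoids the points $W_d,\ldots,W_{m-1}$, and let $W_m$ be a point of $Y\cap D_{i_m}$. The choice is possible because there are at most $t+1$ points to avoid, and they exclude at most $n(t+1)\leq2nt$ divisors.

In both stages, $D_{i_m}$ contains none of the earlier sets $W_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\eqref{mainb}]
Suppose that $R\subset X(k')$ is an infinite set of $(D,S)$-integral points. Let $Y$ be an irreducible component of its Zariski closure of dimension $d\geq1$. Then $R\cap Y$ is dense in $Y$, so $Y$ is defined over $k'$ and is not contained in $D$. Let $\pi:\tilde Y\to Y\subset X$ be a projective resolution of singularities over $k'$. Lifting the points of $R$ in the open subset of $Y$ over which $\pi$ is an isomorphism, we get a dense set of $(\pi^*D,S)$-integral points on $\tilde Y$.

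Apply Lemma \ref{flag}. Being irreducible, $W_l$ is not contained in $\bigcup_{m>l}D_{i_m}$. Since $\pi$ maps onto $Y$, the divisor $\pi^*D_{i_l}$ therefore has a component that occurs in no $\pi^*D_{i_m}$ with $m>l$. So $\pi^*D_{i_1},\ldots,\pi^*D_{i_s}$ generate a group of divisors of rank $s=d+t+1$. Its image in the lattice of numerical classes has rank at most $t$, since it lies in the real span of the $\pi^*E_j$, and all but $t$ of these are numerically trivial. The kernel has rank at least $d+1$, which contradicts Theorem \ref{Vojta}.
\end{proof}

\section{Examples}

The first example explains why we took $\sigma<q/r$ in the proof of Lemma \ref{scaling}.

\begin{example}
Let $q=r=2$, $P_1=(1,0)$ and $P_2=(1,1)$, so that \eqref{Hall} holds. For $\sigma=q/r=1$ we get $F(y)=\log(1+e^{y_1-y_2})$, which has no minimum.
\end{example}

The second shows that the range of $\tau$ in Proposition \ref{key} cannot be enlarged. It does not decide whether Theorem \ref{main}\eqref{maina} is sharp.

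\begin{example}
Let $X$ be a product of $r$ projective spaces of positive dimension, and let $E_j$ be the pullback of a hyperplane in the $j$th factor. Suppose that $r$ divides $q$, and take as the $D_i$ exactly $q/r$ general members of each $|E_j|$. If $A\equiv\sum_jb_jE_j$ and $A-c_iD_i$ is nef for all $i$, then $c_i\leq b_j$ whenever $D_i\in|E_j|$. Hence $\frac qrA-\sum_ic_iD_i$ is nef. For ample $A$ and $\tau\geq q/r$, it follows that $\sum_ic_iD_i-\tau A$ is not ample.
\end{example}

\appendix
\section{The exceptional set in Theorem \ref{approx}}

We derive Theorem \ref{approx} from the subspace theorem of Schmidt and Schlickewei, as refined by Vojta \cite{Voj89}. The reduction to linearly equivalent divisors is from \cite{HL21}, and the choice of bases is a variant of the method of \cite{CZ04, EF08}.

The statement we use is the following. Given finitely many hyperplanes in $\PP^{M-1}$ over $k$, there is a finite union $Z_0$ of proper linear subspaces such that, for all $k'\supset k$ and $S$,
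\[
\sum_{v\in S}\max_J\sum_{H\in J}\lambda_{H,v}(P)\leq(M+1)h(P)+O(1),\qquad P\in\PP^{M-1}(k')\setminus Z_0.
\]
Here $J$ runs over the linearly independent sets of the given hyperplanes.

\begin{proof}[Proof of Theorem \ref{approx}]
Multiply $A$ and the $c_i$ by a common integer so that $A$ and all $A-c_iD_i$ are very ample. Adding to each $c_iD_i$ in turn a general member of $|A-c_iD_i|$ preserves general position. We obtain divisors $G_i=\dv(s_i)\geq c_iD_i$ in general position, with $s_i\in H^0(X,A)$. Let $B=\bigoplus_N B_N$ be the homogeneous coordinate ring of $X$ under $|A|$, and write $M=\dim B_N$, where $N\to\infty$.

Let $I$ be a set of $n+1$ indices. The $s_i$, $i\in I$, have no common zero, so they generate a polynomial ring $C$ over which $B$ is finite. Take a maximal $C$-linearly independent family $f_1,\ldots,f_e$ of homogeneous elements of $B$. Then $B/\sum_l Cf_l$ is a finitely generated torsion $C$-module, so its part of degree $N$ has dimension $O(N^{n-1})=o(M)$. The products $f_l\prod_{i\in I}s_i^{u_i}$ of degree $N$ thus form all but $o(M)$ members of a basis $\mathcal B_I$ of $B_N$. Each has $\sum_iu_i=N-O(1)$, and the collection is invariant under permutations of the exponents. Hence there is $\kappa=(1+o(1))NM/(n+1)$ such that
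\[
\sum_{s\in\mathcal B_I}\dv(s)\geq\kappa\sum_{i\in I}G_i\qquad\text{for every }I.
\]
Fix $N$ so large that $(M+1)N\leq\tau\kappa$.

No $n+1$ of the $G_i$ meet, so for each $v$ all but the $n$ largest of the numbers $\lambda_{G_i,v}(P)$ are bounded independently of $P$. Therefore, outside the supports of the divisors involved,
\[
\kappa\sum_{i=1}^qc_i\lambda_{D_i,v}(P)\leq\max_I\sum_{s\in\mathcal B_I}\lambda_{\dv(s),v}(P)+O(1).
\]
Embed $X$ in $\PP^{M-1}$ by $B_N$, so that it lies in no hyperplane. By the subspace theorem, the sum of the right side over $v\in S$ is at most $(M+1)Nh_A(P)+O(1)$ outside $Z_0$. Dividing by $\kappa$ proves the theorem, with $Z$ the union of $X\cap Z_0$ and the supports above.
\end{proof}

\begin{thebibliography}{NW14}

\bibitem[Aut11]{Aut11}
P.~Autissier.
\newblock Sur la non-densit\'e des points entiers.
\newblock {\em Duke Math. J.}, 158(1):13--27, 2011.

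\bibitem[CZ02]{CZ02}
P.~Corvaja and U.~Zannier.
\newblock A subspace theorem approach to integral points on curves.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 334(4):267--271, 2002.

\bibitem[CZ04]{CZ04}
P.~Corvaja and U.~Zannier.
\newblock On a general Thue's equation.
\newblock {\em Amer. J. Math.}, 126:1033--1055, 2004.

\bibitem[Djo70]{Djo70}
D.~\v{Z}. Djokovi\'c.
\newblock Note on nonnegative matrices.
\newblock {\em Proc. Amer. Math. Soc.}, 25:80--82, 1970.

\bibitem[EF08]{EF08}
J.-H. Evertse and R.~Ferretti.
\newblock A generalization of the Subspace Theorem with polynomials of higher degree.
\newblock In {\em Diophantine approximation}, Dev. Math. 16, pages 175--198. Springer, Vienna, 2008.

\bibitem[HL20]{HL20}
G.~Heier and A.~Levin.
\newblock On the degeneracy of integral points and entire curves in the complement of nef effective divisors.
\newblock {\em J. Number Theory}, 217:301--319, 2020. arXiv:1907.00896.

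\bibitem[HL21]{HL21}
G.~Heier and A.~Levin.
\newblock A generalized Schmidt subspace theorem for closed subschemes.
\newblock {\em Amer. J. Math.}, 143(1):213--226, 2021. arXiv:1712.02456.

\bibitem[Ide16]{Ide16}
M.~Idel.
\newblock A review of matrix scaling and Sinkhorn's normal form for matrices and positive maps.
\newblock arXiv:1609.06349, 2016.

\bibitem[Lev09]{Lev09}
A.~Levin.
\newblock Generalizations of Siegel's and Picard's theorems.
\newblock {\em Ann. of Math. (2)}, 170(2):609--655, 2009.

\bibitem[NW02]{NW02}
J.~Noguchi and J.~Winkelmann.
\newblock Holomorphic curves and integral points off divisors.
\newblock {\em Math. Z.}, 239(3):593--610, 2002. arXiv:math/9902014.

\bibitem[NW14]{NW14}
J.~Noguchi and J.~Winkelmann.
\newblock {\em Nevanlinna theory in several complex variables and Diophantine approximation}.
\newblock Grundlehren Math. Wiss. 350. Springer, Tokyo, 2014.

\bibitem[RS89]{RS89}
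U.~G. Rothblum and H.~Schneider.
\newblock Scalings of matrices which have prespecified row sums and column sums via optimization.
\newblock {\em Linear Algebra Appl.}, 114/115:737--764, 1989.

\bibitem[Sin64]{Sin64}
R.~Sinkhorn.
\newblock A relationship between arbitrary positive matrices and doubly stochastic matrices.
\newblock {\em Ann. Math. Statist.}, 35:876--879, 1964.

\bibitem[Voj87]{Voj87}
P.~Vojta.
\newblock {\em Diophantine approximations and value distribution theory}.
\newblock Lecture Notes in Math. 1239. Springer, Berlin, 1987.

\bibitem[Voj89]{Voj89}
P.~Vojta.
\newblock A refinement of Schmidt's subspace theorem.
\newblock {\em Amer. J. Math.}, 111(3):489--518, 1989.

\bibitem[Voj96]{Voj96}
P.~Vojta.
\newblock Integral points on subvarieties of semiabelian varieties. I.
\newblock {\em Invent. Math.}, 126(1):133--181, 1996.

\end{thebibliography}
\end{document}
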